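\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\W}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\title[Free boundary on a cone: moving the vertex]
{Free Boundary on a Cone:\\ a Short Proof by Moving the Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen and Chang Lara proved that minimizing free boundaries on a two dimensional
cone of length $l$ miss the vertex if $l<2\pi$, and may contain it if $l\geq2\pi$.
We give a short, self-contained proof for one and two phases. It uses no
monotonicity formula and no blow-up limit.
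\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a simple proof of a theorem of M. Allen and
H. Chang Lara \cite{ACL} about free boundaries near a conical point. Let $\cC$ be
the cone, with vertex $0$, over a smooth simple closed curve of length $l$ in the
unit sphere. Given a bounded domain $\W\subset\cC$ containing $0$ and constants
$\lambda_+,\lambda_-\geq0$, not both zero, consider
\begin{equation}\label{e:J}
J(u,\W)=\int_\W |Du|^2+\lambda_+\chi_{\{u>0\}}+\lambda_-\chi_{\{u<0\}}.
\end{equation}
We call $u\in H^1(\W)$ a minimizer if $J(u,\W)\leq J(v,\W)$ whenever
$v-u\in H^1_0(\W)$. The one phase problem is the case $\lambda_+=1$,
$\lambda_-=0$, $u\geq0$. The Euclidean theory goes back to H. Alt and
L. Caffarelli \cite{AC} for one phase, and to their work with A. Friedman
\cite{ACF} for two.

A shortest path on $\cC$ can cross the vertex exactly when $l\geq2\pi$. Free
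boundaries obey the same rule.

\begin{theorem}[Allen and Chang Lara]\label{main}
If $l<2\pi$, then every minimizer $u$ of \eqref{e:J} satisfies
$0\notin\p\{u>0\}\cup\p\{u<0\}$, and in particular $0\notin\p\{u=0\}$.
If $l\geq2\pi$, then there is a minimizer with $0\in\p\{u=0\}$.
\end{theorem}

For $l<2\pi$, the proof in \cite{ACL} adapts to the cone the
Alt-Caffarelli-Friedman monotonicity formula, the Lipschitz estimate, the
compactness of minimizers and the Weiss monotonicity formula. These reduce the
question to the half plane solution, which is then beaten by a competitor built
inductively. Blow-ups and the Weiss formula also underlie the later work of Allen
\cite{A} on three dimensional cones, and of C.-K. Chan, H.-C. Zhang and X.-P. Zhu
\cite{CZZ} on one phase problems in RCD spaces.

We need none of these steps. In conformal coordinates the cone becomes the plane,
and the vertex survives only as a weight $|x|^{-\beta}$ in the area terms. If we
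translate $u$ by a small vector $a$ near the origin, these terms become a Riesz
potential $H(a)$, and minimality says that a smooth function touches $H$ from
above at $0$. Since $H$ has bounded density, the gap between the two functions is
very small on average. But $H$ is strictly subharmonic in $\{u>0\}$, and this
forces a larger gap if $0$ is a free boundary point. For $l\geq2\pi$ we use a
calibration. Apart from basic facts on Sobolev and harmonic functions, the only
result we quote is Morrey's Dirichlet growth theorem.

Several ingredients are borrowed. Conformal coordinates at a conical point are
classical \cite{T}, and J. Hosle \cite{H} recently used conformal coordinates to
obtain Lipschitz bounds for two phase problems on surfaces. Lemmas \ref{l:reg}
and \ref{l:nondeg} are the standard harmonic replacement and non degeneracy
arguments of \cite{AC,ACF}. Related estimates appear in \cite{ACL} and, for
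unbounded weights, in the paper of S. Snelson and E. Teixeira \cite{ST}.
Lemma \ref{l:gap} is modeled on the observation of L. Caffarelli and L. Silvestre
\cite{CS} that a nonlocal operator can be evaluated classically at a point of
contact. The integral identity in its proof is the one satisfied by E. Lieb's
extremals for the Hardy-Littlewood-Sobolev inequality \cite{L}. To our knowledge,
the reduction of Theorem \ref{main} to a statement about a Riesz potential is new.

Section \ref{s:prelim} introduces the coordinates and states the two standard
estimates, whose short proofs are in the appendix. Section \ref{s:small} treats
$l<2\pi$, and Section \ref{s:large} treats $l\geq2\pi$.

\section{Preliminaries}\label{s:prelim}

In polar coordinates $(s,\theta)\in(0,\infty)\times\R/l\Z$ the metric of $\cC$ is
$ds^2+s^2d\theta^2$. Changing $u$ into $-u$ exchanges $\lambda_+$ and
$\lambda_-$, so we assume throughout that
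\[
\lambda_+\geq\lambda_-\geq0,\qquad \lambda_+>0.
\]
Except in Section \ref{s:large}, we also assume that $l<2\pi$, and we set
\[
\alpha=\frac{l}{2\pi}\in(0,1),\qquad \beta=2-2\alpha\in(0,2).
\]

\subsection{The minimization problem in conformal coordinates}

The map $x=|x|e^{i\vartheta}\mapsto(s,\theta)=(|x|^\alpha/\alpha,\alpha\vartheta)$
identifies $\R^2$ with $\cC$ and turns the metric into $|x|^{-\beta}|dx|^2$. The
Dirichlet integral is conformally invariant, so on a Euclidean disc $B=B_r(y)$,
\[
J(u,B)=\int_B|Du|^2+|x|^{-\beta}
\bigl(\lambda_+\chi_{\{u>0\}}+\lambda_-\chi_{\{u<0\}}\bigr)\,dx.
\]
The weight has a positive lower bound on $B$ and lies in $L^p(B)$ for some $p>1$.
By the Sobolev inequality, $H^1(B)$ and $H^1_0(B)$ are therefore the usual spaces.

Write $B_r=B_r(0)$. The rescaling $u_r(x)=r^{-\alpha}u(rx)$ satisfies
$J(u_r,B_1)=r^{-2\alpha}J(u,B_r)$, so we may assume from now on that $u$ is a
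minimizer in $B_1$. Put
\[
g=\lambda_+\chi_{\{u\leq0\}}-\lambda_-\chi_{\{u<0\}}.
\]
Then $0\leq g\leq\lambda_+$, $g=0$ in $\{u>0\}$, and
\begin{equation}\label{e:Jg}
J(u,B)=\int_B|Du|^2+|x|^{-\beta}(\lambda_+-g)\,dx.
\end{equation}

\subsection{Two properties of minimizers}

Let $e(y,r)=r^{-\alpha}\|Du\|_{L^2(B_r(y))}$.

\begin{lemma}[Regularity]\label{l:reg}
Whenever $B_r(y)\subset B_1$,
\begin{equation}\label{e:decay}
e(y,r/2)\leq2^{\alpha-1}e(y,r)
+2\Bigl(r^{-2\alpha}\int_{B_r(y)}|x|^{-\beta}g\Bigr)^{1/2}.
\end{equation}
Moreover $e(y,r)$ is bounded for $|y|\leq1/2$, $0<r\leq1/2$, and
$u\in C^{0,\alpha}(B_{1/4})$.
\end{lemma}

Theorem \ref{main} refers to this continuous representative of $u$.

\begin{lemma}[Non degeneracy]\label{l:nondeg}
Let $\e=\sqrt{\lambda_+}/7$. If $0\in\p\{u>0\}$, then
$\sup_{B_r}u>\e r^\alpha$ for all $r\leq1/4$.
\end{lemma}

\begin{corollary}\label{c:disc}
If $0\in\p\{u>0\}$, then there are $\delta,c>0$ such that for all $r\leq1/4$:
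\begin{enumerate}
\item $B_r\cap\{u>0\}$ contains a closed disc of radius $\delta r$,
\item $e(0,r)\geq c$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $u(0)=0$, and $u(y)>\e r^\alpha/2$ for some $y\in B_{r/2}$. By H\"older
continuity there is $\delta\in(0,1/2)$, independent of $r$, such that
$u\geq\e r^\alpha/3$ on $\overline{B_{\delta r}(y)}$ and $u\leq\e r^\alpha/6$ on
$B_{\delta r}$. This gives (1), and (2) follows from the Poincar\'e inequality
in $B_r$.
\end{proof}

\section{The vertex and the free boundary: Case $l<2\pi$}\label{s:small}

The proof consists of three Lemmas about the Riesz potential
\[
H(a)=\int_{B_{1/2}}|x-a|^{-\beta}g(x)\,dx,\qquad a\in\R^2.
\]
It is bounded because $0<\beta<2$.

\subsection{Moving the vertex}

\begin{lemma}\label{l:touch}
There are $\rho\in(0,1/4)$ and $S\in C^\infty(\overline{B_\rho})$ such that
$S\geq H$ in $B_\rho$ and $S(0)=H(0)$.
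\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(B_1)$ with $0\leq\eta\leq1$ and $\eta=1$ on $B_{1/2}$, and
fix $\rho<1/4$ with $\rho\sup|D\eta|\leq1/2$. For $|a|\leq\rho$ the map
$\Phi_a(x)=x-\eta(x)a$ is a diffeomorphism of $B_1$, equal to the identity near
$\p B_1$. Hence $u\circ\Phi_a^{-1}$ is a competitor for $u$. By \eqref{e:Jg} and a
change of variables,
\[
J(u\circ\Phi_a^{-1},B_1)=\int_{B_1}
\Bigl(|(D\Phi_a)^{-T}Du|^2-|\Phi_a|^{-\beta}g\Bigr)\det D\Phi_a
+\lambda_+\int_{B_1}|x|^{-\beta}.
\]
In the first integral, $B_{1/2}$ contributes $\int_{B_{1/2}}|Du|^2-H(a)$. Outside
$B_{1/2}$ we have $|\Phi_a|\geq1/4$. There the integrand is smooth in $a$, and
each of its $a$-derivatives is bounded by a multiple of $1+|Du|^2$. Therefore
\[
J(u\circ\Phi_a^{-1},B_1)-J(u,B_1)=S(a)-H(a)
\]
with $S$ smooth. The left hand side is non negative and vanishes at $a=0$.
\end{proof}

\subsection{Upper bound for the gap}

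The next Lemma reflects the fact that $(-\Delta)^\alpha H$ is a multiple of the
bounded function $g\chi_{B_{1/2}}$. We prove it directly.

\begin{lemma}\label{l:gap}
$\displaystyle\int_{B_r}(S-H)=o(r^{2+2\alpha})$ as $r\to0$.
\end{lemma}

\begin{proof}
For $t>0$ let $w_t(a)=(t^2+|a|^2)^{-1-\alpha}$. If $\xi,\zeta\in\mathbb S^2$
correspond to $x,a\in\R^2$ under stereographic projection, then
\[
|\xi-\zeta|^2=\frac{4|x-a|^2}{(1+|x|^2)(1+|a|^2)},\qquad
d\zeta=\frac{4\,da}{(1+|a|^2)^2},
\]
and so
\[
\int_{\mathbb S^2}|\xi-\zeta|^{-\beta}d\zeta
=2^{2-\beta}(1+|x|^2)^{\beta/2}\int_{\R^2}|x-a|^{-\beta}w_1(a)\,da.
\]
The left hand side does not depend on $\xi$. At the pole of the projection, where
$|\xi-\zeta|^2=4/(1+|a|^2)$, it equals $2^{2-\beta}\int w_1$. Consequently
\begin{align*}
K(x)&:=\int_{\R^2}\bigl(|x|^{-\beta}-|x-a|^{-\beta}\bigr)w_1(a)\,da\\
&\phantom{:}=\bigl(|x|^{-\beta}-(1+|x|^2)^{-\beta/2}\bigr)\int_{\R^2}w_1.
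\end{align*}
This is $O(|x|^{-\beta})$ at the origin and $O(|x|^{-\beta-2})$ at infinity, so
$K\in L^1(\R^2)$. Fubini's theorem and the substitution $(x,a)\mapsto(tx,ta)$ give
\begin{equation}\label{e:key}
\int_{\R^2}(H(0)-H)\,w_t=\int_{B_{1/(2t)}}K(x)g(tx)\,dx\leq\lambda_+\|K\|_{L^1}.
\end{equation}

Since $S(0)=H(0)$,
\begin{align*}
\int_{B_\rho}(S-H)w_t={}&\int_{B_\rho}(S-S(0))w_t+\int_{\R^2}(H(0)-H)w_t\\
&-\int_{\R^2\setminus B_\rho}(H(0)-H)w_t.
\end{align*}
The linear part of $S$ integrates to zero against the radial function $w_t$, so
the first term is at most $C\int_{B_\rho}|a|^{-2\alpha}$, which is finite because
$\alpha<1$. The second is controlled by \eqref{e:key}. The third is at most
$C\int_{|a|>\rho}|a|^{-2-2\alpha}<\infty$. None of these bounds depends on $t$. As
$S-H\geq0$, monotone convergence as $t\to0$ shows that $(S-H)|a|^{-2-2\alpha}$ is
integrable in $B_\rho$. Hence
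\[
r^{-2-2\alpha}\int_{B_r}(S-H)\leq\int_{B_r}(S-H)|a|^{-2-2\alpha}\,da\to0.\qedhere
\]
\end{proof}

\subsection{Lower bound for the gap}

\begin{lemma}\label{l:density}
If $0\in\p\{u>0\}$, then $r^{-2}\int_{B_r}g\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
For $r<\rho$, let $\overline{B_{\delta r}(y)}\subset B_r\cap\{u>0\}$ be given by
Corollary \ref{c:disc}. Near this disc $g$ vanishes, so $H$ is smooth there and
$\Delta H(a)=\beta^2\int_{B_{1/2}}|x-a|^{-\beta-2}g(x)\,dx$. Since $g\geq0$, we
have in $B_{\delta r}(y)$
\[
-\Delta(S-H)\geq m_r:=\beta^2(2r)^{-\beta-2}\int_{B_r}g-\sup_{B_\rho}|\Delta S|.
\]
On the boundary of the disc $S-H\geq0$. By the maximum principle,
$(S-H)(a)\geq\frac{m_r}{4}(\delta^2r^2-|a-y|^2)$ inside. Integrating and using
Lemma \ref{l:gap},
\[
\frac{\pi}{8}\delta^4r^4m_r\leq\int_{B_r}(S-H)=o(r^{4-\beta}).
\]
Thus $\limsup_{r\to0}r^\beta m_r\leq0$, which is the claim because $\beta>0$.
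\end{proof}

\subsection{Proof of Theorem \ref{main} when $l<2\pi$}

Suppose that $0\in\p\{u>0\}$. The functions $g(r\,\cdot)$ are uniformly bounded,
and they tend to zero in $L^1(B_1)$ by Lemma \ref{l:density}. Hence
\[
r^{-2\alpha}\int_{B_r}|x|^{-\beta}g=\int_{B_1}|x|^{-\beta}g(rx)\,dx\to0.
\]
By Lemma \ref{l:reg}, $L=\limsup_{r\to0}e(0,r)$ is finite and satisfies
$L\leq2^{\alpha-1}L$. So $L=0$, contradicting Corollary \ref{c:disc}(2). We
conclude that $0\notin\p\{u>0\}$.

Suppose now that $0\in\p\{u<0\}$. Then $u(0)=0$, and by what we just proved
$u\leq0$ in some $B_r$. Let $J'$ be the functional with $(\lambda_-,0)$ in place
of $(\lambda_+,\lambda_-)$. If $v$ is a competitor for $-u$ in $B_r$, then $-v^+$
is a competitor for $u$, and
\[
J'(-u,B_r)=J(u,B_r)\leq J(-v^+,B_r)\leq J'(v,B_r).
\]
So $-u$ minimizes $J'$ in $B_r$, and $0\in\p\{-u>0\}$. If $\lambda_->0$, this
contradicts the previous paragraph applied to $J'$. If $\lambda_-=0$, then $u$ is
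harmonic in $B_r$ with a maximum at $0$, so $u\equiv0$ there, again a
contradiction. \qed

\section{The vertex and the free boundary: Case $l\geq2\pi$}\label{s:large}

We return to the coordinates $(s,\theta)$, with gradients and integrals taken on
$\cC$. The examples are those of \cite{ACL}, namely half plane solutions placed
around the vertex. There they are shown to be minimizers by reflection and a
lattice principle. Here we use a calibration, which handles any number of them at
once.

\begin{proposition}\label{p:example}
Let $k\geq1$ be an integer, $l\geq2k\pi$, and
\[
\tau(\theta)=\operatorname{dist}\bigl(\theta,\tfrac lk\Z\bigr),\qquad
\varphi(s,\theta)=\sqrt{\lambda_+}\,s\cos\bigl(\min(\tau(\theta),\pi)\bigr).
\]
Then $u=\varphi^+$ minimizes $J$ in every bounded domain $\W\subset\cC$.
\end{proposition}

\begin{proof}
The function $f=\cos(\min(\tau,\pi))$ is $C^{1,1}$ on $\R/l\Z$, with
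$f^2+(f')^2=1$ and $f''+f=-\chi_{\{\tau>\pi\}}$. Away from the vertex this gives
$|D\varphi|^2=\lambda_+$ and
$\Delta\varphi=-\sqrt{\lambda_+}\,s^{-1}\chi_{\{\tau>\pi\}}$. Therefore
\begin{equation}\label{e:parts}
\int_\W D\varphi\cdot Dw=\sqrt{\lambda_+}\int_{\W\cap\{\tau>\pi\}}\frac ws
\qquad\text{for all }w\in H^1_0(\W).
\end{equation}
Indeed, for Lipschitz $w$ with compact support we integrate by parts in
$\{s>\sigma\}$, and the boundary term is $O(\sigma)$. Both sides are continuous on
$H^1_0(\W)$, since $s^{-1}\in L^{3/2}(\W)$ and $H^1_0(\W)\subset L^3(\W)$.

Let $v-u\in H^1_0(\W)$. As $u\geq0$, also $v^+-u\in H^1_0(\W)$. We have
\[
J(v,\W)\geq\int_{\W\cap\{v>0\}}|Dv|^2+|D\varphi|^2\geq2\int_\W D\varphi\cdot Dv^+,
\]
with equalities when $v=u$. Since $u=0$ on $\{\tau>\pi\}$, \eqref{e:parts} yields
\[
J(v,\W)-J(u,\W)\geq2\int_\W D\varphi\cdot D(v^+-u)
=2\sqrt{\lambda_+}\int_{\W\cap\{\tau>\pi\}}\frac{v^+}{s}\geq0.\qedhere
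\]
\end{proof}

The set $\{u>0\}$ consists of $k$ sectors of opening $\pi$ which meet at the
vertex. The case $k=1$ completes the proof of Theorem \ref{main}.

\section{Appendix}

\subsection{Regularity}

\begin{proof}[Proof of Lemma \ref{l:reg}]
Let $h$ be the harmonic function in $B=B_r(y)$ with $h-u\in H^1_0(B)$. Then
$J(u,B)\leq J(h,B)\leq\int_B|Dh|^2+\lambda_+|x|^{-\beta}$, so by \eqref{e:Jg}
\[
\int_B|D(u-h)|^2=\int_B|Du|^2-|Dh|^2\leq\int_B|x|^{-\beta}g.
\]
Since $|Dh|^2$ is subharmonic,
\[
\|Dh\|_{L^2(B_{r/2}(y))}\leq\tfrac12\|Dh\|_{L^2(B)}\leq\tfrac12\|Du\|_{L^2(B)}.
\]
The triangle inequality now gives \eqref{e:decay}.

The last term in \eqref{e:decay} is bounded, because
$\int_B|x|^{-\beta}\leq\int_{B_r}|x|^{-\beta}=\pi r^{2\alpha}/\alpha$. As
$2^{\alpha-1}<1$, iterating from the radii in $[1/4,1/2]$ shows that $e(y,r)$ is
bounded for $|y|\leq1/2$, $r\leq1/2$. By the Cauchy-Schwarz inequality there is
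then a constant $M$ with $\int_{B_r(y)}|Du|\leq Mr^{1+\alpha}$ for all
$B_r(y)\subset B_{1/2}$. Morrey's theorem \cite[Theorem 7.19]{GT} states that
under this condition $u$ has a continuous representative in $B_{1/2}$, whose
oscillation on each such disc is at most $C(\alpha)Mr^\alpha$. Hence
$u\in C^{0,\alpha}(B_{1/4})$.
\end{proof}

\subsection{Non degeneracy}

\begin{proof}[Proof of Lemma \ref{l:nondeg}]
After rescaling, it is enough to show that $u\leq\e$ in $B_1$ implies that
$P=B_{1/3}\cap\{u>0\}$ has measure zero. Let $\psi=\e\log^+(3|x|)$ and
$w=(u-\psi)^+$. Then $0\leq w\leq\e$, and $w\in H^1_0(B_1)$ because $\log3>1$.
Passing from $u$ to $\min(u,\psi)=u-w$ removes $P$ from the positivity set and
leaves the negativity set unchanged. Since $|x|^{-\beta}\geq1$, minimality gives
\[
\int_{B_1}\bigl(|Dw|^2+2Dw\cdot D\psi\bigr)+\lambda_+|P|\leq0.
\]
The function $\psi$ vanishes in $B_{1/3}$ and is harmonic outside, so
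\[
\int_{B_1}Dw\cdot D\psi=-3\e\int_{\p B_{1/3}}w
=-9\e\int_{B_{1/3}}\operatorname{div}(wx)\geq-\int_P\bigl(3\e|Dw|+18\e^2\bigr).
\]
Therefore
\[
0\geq\int_P\bigl(|Dw|^2-6\e|Dw|-36\e^2+\lambda_+\bigr)\geq(\lambda_+-45\e^2)|P|.
\]
As $\lambda_+=49\e^2$, we get $|P|=0$.
\end{proof}

\end{document}
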